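# Polynomial key identities of Göllnitz type for any number of colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkovich and Riese proved a polynomial identity with three primary colours and three bounds that implies Göllnitz's partition theorem. We prove a polynomial identity with $n$ primary colours and $2n$ independent bounds, for every $n\ge3$. For $n=3$ it evaluates the Berkovich–Riese sum with all six bounds independent. For $n=4$ it is a bounded version of the four-parameter key identity of Alladi, Andrews and Berkovich, which those authors asked for, and it gives a bounded version of their partition theorem. For $n\ge5$ even the unbounded limit appears to be new. We also prove a finite identity whose right side is a single product.

## 1. Known results

We write $T_m=m(m+1)/2$, $(a)_m=\prod_{j=0}^{m-1}(1-aq^j)$ and $(a,b)_m=(a)_m(b)_m$. The symbol $\chi(P)$ is $1$ if $P$ is true and $0$ otherwise. As in [BR], for every integer $N$,
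$$
{N\brack m}=\frac{(q^{N-m+1})_m}{(q)_m}\quad(m\ge0),\qquad {N\brack m}=0\quad(m<0).
$$

**Three colours.** Alladi, Andrews and Gordon [AAG] deduced Göllnitz's theorem from a $q$-series "key identity" with three primary colours. Alladi and Berkovich [AB] found a polynomial version with two bounds. Berkovich and Riese [BR, Theorem 5] extended it to three bounds:
$$
\begin{aligned}
&\sum q^{T_t+T_{ab}+T_{ac}+T_{bc-1}}{L_2-t+b\brack b}{L_2-t\brack ab}{M-t+c\brack c}{M-t\brack ac}\\
&\qquad\times\left\{q^{bc}{L_1-t+a\brack a}{M-t\brack bc}+{L_1-t+a-1\brack a-1}{M-t\brack bc-1}\right\}\\
&=\sum_{s\ge0}q^{s(M+2)-T_s+T_{i-s}+T_{j-s}+T_{k-s}}{L_1-s\brack i-s}{L_2-i\brack j-s}{L_2-i-j+s\brack s}{M-i-j\brack k-s}.
\end{aligned}\tag{1.1}
$$
Here $a,b,c,ab,ac,bc$ are six nonnegative summation variables with sum $t$, subject to $i=a+ab+ac$, $j=b+ab+bc$ and $k=c+ac+bc$.

**Four colours.** Alladi, Andrews and Berkovich [AAB2] proved the unbounded identity
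$$
\begin{aligned}
&\sum\frac{q^{T_{\tau+2Q}+\sum T_{m_{ij}}-m_{23}-m_{24}-m_{34}}}{(q)_Q\prod_i(q)_{m_i}\prod_{i<j}(q)_{m_{ij}}}\\
&\qquad\times\Big\{1-q^{m_1}+q^{m_1+m_{23}+m_{24}+Q}\big(1-q^{m_2}+q^{m_2+m_{34}}\big)\Big\}
=\prod_{i=1}^4\frac{q^{T_{d_i}}}{(q)_{d_i}}.
\end{aligned}\tag{1.2}
$$
Here $\tau=\sum m_i+\sum_{i<j}m_{ij}$, and the constraints are $d_i=m_i+\sum_{j\ne i}m_{ij}+Q$, with $m_{ji}=m_{ij}$. The problem of finding a bounded version of (1.2) is posed in [AB, §5] and [AAB1, §4]. The latter also raises the extension to five or more colours.

**More colours.** Konan gave a bijective proof of the four-colour partition theorem [K1], and a partition theorem for any number of primary colours [K2]. That theorem is unbounded, and for more than four colours it involves infinitely many forbidden patterns. The recent hierarchies of Alamoudi and Alladi [AlA] go in a different direction, that of Capparelli's theorem.

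I know of no earlier bounded version of (1.2), and of no earlier multisum identity extending (1.2) to five or more colours.

## 2. New results

Fix $n\ge1$. The *colours* are the primary colours $i\in\{1,\dots,n\}$ and the secondary colours $ij$ with $i<j$. Two secondary colours $ij$ and $kl$ *cross* if $i<k<j<l$ or $k<i<l<j$.

Let $m=(m_c)$ be a vector of nonnegative integers indexed by the colours. Its *content* is $\mathbf d=(d_1,\dots,d_n)$, where $d_i=m_i+\sum_{j\ne i}m_{ij}$, and we write $m\vdash\mathbf d$. Put
$$
t=\sum_c m_c,\qquad (q)_m=\prod_c(q)_{m_c},\qquad \sigma_p=\sum_{p<i<j}m_{ij},\qquad \gamma_{ij}=\sum_{kl\text{ crossing }ij}m_{kl},
$$
$$
\operatorname{cr}(m)=\sum_{i<k<j<l}m_{ij}m_{kl},\qquad E(m)=T_t+\sum_{i<j}T_{m_{ij}}-\operatorname{cr}(m).
$$

**Theorem 1 (key identity).** *For every $n$ and $\mathbf d$,*
$$
\sum_{m\vdash\mathbf d}\frac{q^{E(m)}}{(q)_m}\,\kappa_m(q)=\prod_{i=1}^n\frac{q^{T_{d_i}}}{(q)_{d_i}},
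$$
*where*
$$
\kappa_m(q)=q^{m_1+\dots+m_n}+\sum_{p=1}^nq^{m_1+\dots+m_{p-1}-\sigma_p}(1-q^{m_p}).
$$

Now give each colour an integer bound, $\mathbf L=(L_c)$, and define the Laurent polynomial
$$
\begin{aligned}
g_{\mathbf d}(\mathbf L)=\sum_{m\vdash\mathbf d}\sum_{p=1}^{n+1}{}&q^{E(m)+m_1+\dots+m_{p-1}-\sigma_p}
\prod_i{L_i-t+m_i-\chi(i\le p)\brack m_i-\chi(i=p)}\\
&\times\prod_{i<j}{L_{ij}-t+\gamma_{ij}+\chi(p<i)\brack m_{ij}}.
\end{aligned}\tag{2.1}
$$
For $n=3$, $L_{12}=L_2$ and $L_3=L_{13}=L_{23}=M$, this is the left side of (1.1); see §7.

**Theorem 2 (main theorem).** *Let $L,\ell_1,\dots,\ell_n,e_1,\dots,e_n$ be arbitrary integers, and put*
$$
L_i=L+\ell_i+e_i,\qquad L_{ij}=L+\ell_i+\ell_j.\tag{2.2}
$$
*Then*
$$
g_{\mathbf d}(\mathbf L)=\sum_{r_1,\dots,r_n\ge0}q^{T_r+k'r}\prod_{i=1}^nq^{\ell_ir_i+T_{d_i-r_i}}{k+e_i+r_i\brack r_i}{k+\ell_i\brack d_i-r_i},\tag{2.3}
$$
*where $r=r_1+\dots+r_n$, $k=\lfloor(L-r)/2\rfloor$ and $k'=\lceil(L-r)/2\rceil$.*

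For $n\ge3$, the family (2.2) has $2n$ independent parameters. For $n=3$ it contains every integer vector $\mathbf L$: take $L=L_{12}+L_{13}-L_{23}$ and $\ell=(0,L_{23}-L_{13},L_{23}-L_{12})$, and then choose the $e_i$.

As $L\to\infty$, only the term $r=0$ survives, and (2.3) becomes Theorem 1. As a small example, for $n=5$, $\mathbf d=(1,1,1,1,1)$, $L=3$ and $\ell=e=0$, both sides equal $q^5+5q^6+5q^7$.

There is also a finite identity with a product side. For $0\le h\le n$ and $1\le p\le n$, define a vector $\lambda^{h,p}$ by
$$
\lambda^{h,p}_i=\chi(i\le h),\qquad\lambda^{h,p}_{ij}=-\chi(p<i).
$$
For any function $\varphi$, write
$$
\sum\nolimits^{\pm}_\lambda\varphi(\lambda)=\varphi(\lambda^{n,n})+\sum_{p=1}^n\big(\varphi(\lambda^{p-1,p})-\varphi(\lambda^{p,p})\big).
$$
In this notation $\kappa_m(q)=\sum^\pm_\lambda q^{\lambda\cdot m}$.

**Theorem 3 (product form).** *If $L_i=\ell_i$ and $L_{ij}=\ell_i+\ell_j$ for integers $\ell_1,\dots,\ell_n$, then*
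$$
\sum\nolimits^\pm_\lambda g_{\mathbf d}(\mathbf L-\lambda)=\prod_{i=1}^nq^{T_{d_i}}{\ell_i\brack d_i}.
$$

For four colours, the crossing term can be exchanged for a quaternary colour.

**Theorem 4 (bounded four-parameter identity).** *Let $n=4$ and assume (2.2). Then the right side of (2.3) equals*
$$
\begin{aligned}
\sum_{m,Q}\sum_{p=1}^5{}&q^{T_t+\sum T_{m_{ij}}+m_1+\dots+m_{p-1}-\sigma_p+\chi(p>1)Q}{L_{13}+L_{24}-2t+\chi(p=1)+Q\brack Q}\\
&\times\prod_i{L_i-t+m_i-\chi(i\le p)\brack m_i-\chi(i=p)}\prod_{i<j}{L_{ij}-t+\chi(p<i)\brack m_{ij}}.
\end{aligned}\tag{2.4}
$$
*In this sum the constraints and $\tau$ are as in (1.2), and $t=\tau+2Q$.*

As $L\to\infty$, the inner sum over $p$ tends to the summand of (1.2); the terms $p=3,4,5$ telescope. Thus Theorem 4 solves the problem posed in [AB] and [AAB1].

To state the partition version, we recall the *Type-1 partitions* of [AAB2]. Order the ten colours by
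$$
12<13<14<1<23<24<2<34<3<4 .
$$
A Type-1 partition has $\tau$ positive parts in these colours and $Q$ parts in a quaternary colour $1234$, subject to these rules.

- Secondary parts are at least $2$.
- Consecutive non-quaternary parts differ by at least $1$. They may differ by exactly $1$ only if they have the same primary colour or the larger part has the higher colour.
- Quaternary parts differ from each other by at least $4$. They are at least $2\tau+3$ if the part $1$ occurs in colour $1$, and at least $2\tau+4$ otherwise.

The content $d_i$ of a coloured partition is the number of parts whose colour involves $i$.

**Theorem 5 (bounded partition theorem).** *Let $n=4$. Assume (2.2) with $\ell_i,e_i\ge0$ and $L\ge d_1+d_2+d_3+d_4$. The following two sets have equally many elements of content $\mathbf d$ and of any given total size.*

**(G)** *Type-1 partitions in which the quaternary parts are at most $L_{13}+L_{24}$, and the $h$-th largest non-quaternary part, if it has colour $c$, is at most $L_c-2Q-h+1$.*

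**(P)** *Pairs $(\mu,\nu)$ of partitions in primary colours satisfying the following, where $r$ is the number of parts of $\nu$ and $k,k'$ are as in Theorem 2.*

- *The parts of $\mu$ of colour $i$ are distinct and at most $k+\ell_i$.*
- *The partition $\nu$ is of Type 1. Its $h$-th largest part, if it has colour $i$, lies in $[k'+\ell_i+r-h+1,\ L_i-h+1]$.*

When $\ell=e=0$, the conditions are simple. In (G), quaternary parts are at most $2L$ and the other parts are at most $L-2Q$. In (P), the parts of $\mu$ are at most $k$ and those of $\nu$ lie in $(k',L]$.

The case $d_4=0$ gives a partition theorem for the polynomial (1.1) whenever $L_1,M\ge L_2\ge i+j+k$. Such a theorem was asked for in [BR, §5]. Our set (P) interprets (2.3) rather than the sum over $s$ in (1.1). No partition interpretation is claimed for $n\ge5$.

Finally, the method also gives the single-sum form (1.1), as a special case of a formula with one more free bound.

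**Theorem 6.** *Let $n=3$, $L_{12}=K$ and $L_3=L_{13}=L_{23}=M$. Then*
$$
g_{i,j,k}(\mathbf L)=\sum_{s\ge0}q^{s(M+2)-T_s+T_{k-s}}{K-i-j+s\brack s}{M-i-j\brack k-s}\,g_{i-s,j-s}(L_1-s,L_2-s,K-s),
$$
*where $g_{i,j}(L_1,L_2,L_{12})$ is (2.1) for $n=2$. The case $K=L_2$ is (1.1).*

**Conventions.** All series are formal power series in variables $A_i$ (or $x_i$, $y_i$) over $\mathbb Q(q^{1/2})$. Their coefficients are Laurent polynomials in any auxiliary variables, and linear functionals act coefficientwise. Infinite products stand for Euler's series
$$
(-x)_\infty=\sum_{j\ge0}\frac{q^{\binom j2}x^j}{(q)_j},\qquad\frac1{(x)_\infty}=\sum_{j\ge0}\frac{x^j}{(q)_j}.
$$
The substitution $q\mapsto1/q$ is therefore legitimate, and it sends $(x)_\infty$ to $1/(xq)_\infty$.

We use the $q$-binomial theorem [GR] in three forms, with $N$ any integer:
$$
\frac{(ax)_\infty}{(x)_\infty}=\sum_j\frac{(a)_j}{(q)_j}x^j,\qquad
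\frac{(-xq)_\infty}{(-xq^{N+1})_\infty}=\sum_jq^{T_j}{N\brack j}x^j,\tag{2.5}
$$
$$
\frac{(a)_j}{(q)_j}=\sum_{\alpha+\beta=j}\frac{(-a)^\beta q^{\binom\beta2}}{(q)_\alpha(q)_\beta}.\tag{2.6}
$$
If $m\vdash\mathbf d$, we write $A^m=A^{\mathbf d}=\prod A_i^{d_i}$.

## 3. Summing over the secondary colours

Define a linear functional on Laurent polynomials in $u$ by
$$
\mathcal I(u^{2j})=(-1)^jq^{j(j-1)/2},\qquad\mathcal I(u^{2j+1})=0\qquad(j\in\mathbb Z).
$$

**Lemma 7.** *For $1\le p\le n$,*
$$
\sum_{(m_{ij})}q^{\operatorname{cr}(m)+\sigma_p}\prod_{i<j}\frac{(y_iy_j)^{m_{ij}}}{(q)_{m_{ij}}}
=\mathcal I\left[\frac{\prod_{i>p}(1-y_iu)}{\prod_{i=1}^n(y_iu,y_i/u)_\infty}\right].
$$

The case $p=n$ is a form of the theorem of Ismail, Stanton and Viennot [ISV] relating $q$-Hermite polynomials to crossings of matchings. We need the extra weight $q^{\sigma_p}$, so we give a full proof.

*Proof.* Let $H_a(u)=\sum_j{a\brack j}u^{2j-a}$ be the continuous $q$-Hermite polynomial, and let $H_a^*(u)=q^{a/2}H_a(q^{1/2}u)$. Their generating functions are
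$$
G(y)=\sum_a\frac{H_ay^a}{(q)_a}=\frac1{(yu,y/u)_\infty},\qquad G^*(y)=\sum_a\frac{H^*_ay^a}{(q)_a}=(1-yu)G(y).
$$
Rogers' linearization formula [Is, §13.1] states that
$$
H_aH_b=\sum_c{a\brack c}{b\brack c}(q)_cH_{a+b-2c}.
$$
Equivalently,
$$
H_a\,G(y)=\sum_{c,o\ge0}{a\brack c}\frac{y^{c+o}}{(q)_o}H_{a-c+o}.\tag{3.1}
$$
By rescaling, the same formulas hold for $H^*$ and $G^*$, with an extra factor $q^c$ in the summand.

*Step 1: orthogonality.* We claim that
$$
\mathcal I(H_aH_b)=\mathcal I(H_aH_b^*)=\delta_{ab}(q)_a,\qquad\mathcal I(H_a^*H_b^*)=\delta_{ab}\,q^a(q)_a.\tag{3.2}
$$
By (2.6), $\mathcal I(H_{2a})=(-1)^aq^{T_a}(q^{-a})_{2a}=\delta_{a0}$. Also $\mathcal I(H_{2a+1})=0$. Linearization now gives the value of $\mathcal I(H_aH_b)$.

Since $\mathcal I(u^{2j}+u^{2-2j})=0$, we have $\mathcal I(uf)=0$ whenever $f(u)=f(1/u)$. Hence $\mathcal I(H_aG^*(y))=\mathcal I(H_aG(y))$, which gives the value of $\mathcal I(H_aH_b^*)$. In particular $\mathcal I(H_b^*)=\delta_{b0}$, and the starred linearization formula gives the last part of (3.2).

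*Step 2: expanding a product.* We claim that
$$
G(y_1)\cdots G(y_h)=\sum q^{\operatorname{cr}(m)+\sum_{i<k<j\le h}m_{ij}o_k}\prod_{i<j\le h}\frac{(y_iy_j)^{m_{ij}}}{(q)_{m_{ij}}}\prod_{i\le h}\frac{y_i^{o_i}}{(q)_{o_i}}\;H_{o_1+\dots+o_h},\tag{3.3}
$$
summed over all $m_{ij},o_i\ge0$. This is clear for $h=1$. To pass from $h$ to $h+1$, apply (3.1) and then the $q$-Vandermonde formula
$$
{o_1+\dots+o_h\brack c}=\sum_{c_1+\dots+c_h=c}q^{\sum_{i<k}c_i(o_k-c_k)}\prod_i{o_i\brack c_i}.
$$
Put $m_{i,h+1}=c_i$ and $o_i'=o_i-c_i$ for $i\le h$, and put $o'_{h+1}=o$.

Each old exponent $m_{ij}o_k$ splits as $m_{ij}o_k'+m_{ij}m_{k,h+1}$, and the second terms are exactly the new crossings. The Vandermonde exponent supplies the new terms $m_{i,h+1}o'_k$. This proves (3.3).

*Step 3: the extra weight.* The right side of the lemma is
$$
\mathcal I\big[G(y_1)\cdots G(y_p)\,G^*(y_{p+1})\cdots G^*(y_n)\big].
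$$
Expand the first $p$ factors by (3.3). The product of the starred factors is coefficientwise a linear combination of the $H_b^*$. So by (3.2) we may replace each $H_a$ in the expansion by $q^{-a}H_a^*$.

Now continue the induction of Step 2 with the starred form of (3.1). This produces the additional factor $q^{\sum_{j>p}\sum_{i<j}m_{ij}}$. Applying $\mathcal I$ keeps only the terms in which all the final $o_i$ vanish. In those terms $a=\sum_{i\le p<j}m_{ij}$, so the net additional factor is $q^{\sigma_p}$. ∎

We restate the lemma in the form in which it will be used. Put
$$
\Pi(z)=\prod_i(x_iz)_\infty,\qquad S_p(z)=\sum_{(m_{ij})}q^{\operatorname{cr}(m)+\sigma_p}\prod_{i<j}\frac{(x_ix_jz)^{m_{ij}}}{(q)_{m_{ij}}}.
$$
Define linear functionals
$$
\Theta(z^t)=(-1)^tq^{-T_t},\qquad\Phi(v^aw^b)=\chi(a\equiv b)\,(-1)^aq^{-a(b+1)/2}.
$$
Here and below, congruences are modulo $2$.

In Lemma 7 take $y_i=x_iz^{1/2}$, and put $v=z^{1/2}u$ and $w=z^{1/2}/u$. Then $z=vw$ and $v^aw^b=z^{(a+b)/2}u^{a-b}$. Applying first $\mathcal I$ and then $\Theta$ to this monomial gives $\Phi(v^aw^b)$. So for any series $F$ whose coefficients are polynomials in $z$,
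$$
\Theta\big[F(z)S_p(z)\big]=\Phi\left[F(vw)\,\frac{\prod_{i>p}(1-x_iv)}{\Pi(v)\Pi(w)}\right].\tag{3.4}
$$

## 4. Proof of Theorem 1

The factor $\kappa_m$ will turn into a divided difference, which the next lemma evaluates.

**Lemma 8.** *Let $f(v,w)=f(w,v)$ be a polynomial such that $f(v,1)=f_0$ does not depend on $v$. Then*
$$
\Phi\left[\frac{f(v,w)-wf(qv,w)}{1-w}\right]=f_0 .
$$

*Proof.* Write $f=f_0+(1-w)h$ with $h$ a polynomial. The quotient equals $f_0+h(v,w)-wh(qv,w)$.

Define $\Omega(v^aw^b)=\chi(a\not\equiv b)(-1)^bq^{-ab/2}$. This changes sign when $a$ and $b$ are exchanged, so $\Omega$ vanishes on symmetric polynomials. For every polynomial $h$ we have
$$
\Phi[h(v,w)-wh(qv,w)]=\Omega[(1-w)h].
$$
Indeed, for $h=v^aw^b$, both sides equal $(-1)^bq^{-a(b+1)/2}$ if $a\equiv b$, and $(-1)^bq^{-ab/2}$ otherwise. For our $h$, the right side is $\Omega[f-f_0]=0$. ∎

Multiply Theorem 1 by $A^{\mathbf d}$, sum over $\mathbf d$, and replace $q$ by $1/q$. Since $1/(q)_j$ becomes $(-1)^jq^{T_j}/(q)_j$, the theorem is equivalent to
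$$
\sum_m\frac{(-1)^tq^{-T_t+\operatorname{cr}(m)+\sum_iT_{m_i}}}{(q)_m}\,\kappa_m(1/q)\,A^m=\prod_i\frac1{(-A_i)_\infty}.\tag{4.1}
$$
Put $A_i=-x_i$, so that the right side is $1/\Pi(1)$. On the left, write $(-1)^tq^{-T_t}=\Theta(z^t)$.

The sum over a primary variable is
$$
\sum_{m_i}\frac{(-x_iz)^{m_i}q^{T_{m_i}}}{(q)_{m_i}}=(x_izq)_\infty .
$$
Inserting $q^{-m_i}$ multiplies this by $1-x_iz$, and inserting $1-q^{-m_i}$ multiplies it by $x_iz$. So with $P(z)=\prod_i(1-x_iz)$, the left side of (4.1) is
$$
\Theta\Big[\Pi(qz)\Big(P(z)S_n(z)+\sum_{p=1}^nx_pz\prod_{i<p}(1-x_iz)\,S_p(z)\Big)\Big].
$$
By (3.4) this equals $\Phi\big[R\,\Pi(qvw)/(\Pi(v)\Pi(w))\big]$, where $z=vw$ and
$$
R=P(z)+z\sum_{p=1}^nx_p\prod_{i<p}(1-x_iz)\prod_{i>p}(1-x_iv).
$$
Since $(z-v)x_p=(1-x_pv)-(1-x_pz)$, the sum telescopes:
$$
R=P(z)+z\,\frac{P(v)-P(z)}{z-v}=\frac{P(vw)-wP(v)}{1-w}.
$$

Let $f(v,w)=\Pi(vw)/(\Pi(v)\Pi(w))$. From $\Pi(z)=P(z)\Pi(qz)$ we get
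$$
R\,\frac{\Pi(qvw)}{\Pi(v)\Pi(w)}=\frac{f(v,w)-wf(qv,w)}{1-w}.
$$
The series $f$ is symmetric in $v$ and $w$, and $f(v,1)=1/\Pi(1)$. Lemma 8, applied to the coefficient of each monomial in the $x_i$, proves (4.1). ∎

## 5. Proofs of Theorems 2 and 3

We first show that the bounded sum factors into the unbounded sum and a companion series in base $1/q$. Products of such multisums with their $1/q$-companions occur elsewhere, for example in [GSWZ]. I claim no novelty for this general mechanism.

**Lemma 9.** *For every integer vector $\mathbf L$,*
$$
\sum_{\mathbf d}g_{\mathbf d}(\mathbf L)A^{\mathbf d}=D(\mathbf L)\prod_i(-A_iq)_\infty,
$$
*where*
$$
D(\mathbf L)=\sum_m\frac{(-1)^tq^{-T_t+\operatorname{cr}(m)+\sum_i\binom{m_i}2+\sum_c(L_c+2)m_c}}{(q)_m}A^m .
$$

*Proof.* For an integer vector $\lambda$, put
$$
W_m(\lambda)=q^{E(m)+\lambda\cdot m}\prod_i{L_i-\lambda_i-t+m_i\brack m_i}\prod_{i<j}{L_{ij}-\lambda_{ij}-t+\gamma_{ij}\brack m_{ij}}.
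$$
The Pascal rule
$$
{N\brack j}-q^j{N-1\brack j}={N-1\brack j-1}\tag{5.1}
$$
shows that, for $p\le n$, the $p$-th term of (2.1) is $W_m(\lambda^{p-1,p})-W_m(\lambda^{p,p})$. The term $p=n+1$ is $W_m(\lambda^{n,n})$. Thus
$$
g_{\mathbf d}(\mathbf L)=\sum_{m\vdash\mathbf d}\sum\nolimits_\lambda^\pm W_m(\lambda).\tag{5.2}
$$

Let $\mathsf C$ be the symmetric matrix with $(\mathsf Cm)_i=t$ and $(\mathsf Cm)_{ij}=t+m_{ij}-\gamma_{ij}$. Then
$$
m\cdot\mathsf Cm=t^2+\sum m_{ij}^2-2\operatorname{cr}(m),
$$
so $E(m)-\frac12m\cdot\mathsf Cm$ is linear in $m$. The binomial of colour $c$ in $W_m(\lambda)$ equals
$$
\frac{(q^{L_c-\lambda_c+1-(\mathsf Cm)_c})_{m_c}}{(q)_{m_c}} .
$$
Expand each of these by (2.6), writing $m=\alpha+\beta$ as vectors. The mixed quadratic terms cancel:
$$
E(\alpha+\beta)-\beta\cdot\mathsf C(\alpha+\beta)=E(\alpha)+E(\beta)-\beta\cdot\mathsf C\beta .
$$
Also $\lambda\cdot m-\lambda\cdot\beta=\lambda\cdot\alpha$. With $t'=\sum_c\beta_c$, the part of the exponent that depends on $\beta$ is
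$$
E(\beta)-\beta\cdot\mathsf C\beta+\sum_c\Big(\tbinom{\beta_c}2+(L_c+1)\beta_c\Big)
=-T_{t'}+\operatorname{cr}(\beta)+\sum_i\tbinom{\beta_i}2+\sum_c(L_c+2)\beta_c .
$$
Therefore
$$
\sum_mW_m(\lambda)A^m=D(\mathbf L)\sum_\alpha\frac{q^{E(\alpha)+\lambda\cdot\alpha}}{(q)_\alpha}A^\alpha .
$$
Apply $\sum^\pm_\lambda$, and use (5.2) and Theorem 1. ∎

**Proof of Theorem 3.** The series $\sum_\lambda^\pm D(\mathbf L-\lambda)$ is obtained by inserting $\kappa_m(1/q)$ into the summand of $D(\mathbf L)$. For the given bounds and $m\vdash\mathbf d$,
$$
\sum_i\tbinom{m_i}2+\sum_c(L_c+2)m_c=\sum_iT_{m_i}+\sum_i(\ell_i+1)d_i .
$$
So this series is (4.1) with $A_i$ replaced by $A_iq^{\ell_i+1}$. By Lemma 9,
$$
\sum_{\mathbf d}A^{\mathbf d}\sum\nolimits^\pm_\lambda g_{\mathbf d}(\mathbf L-\lambda)=\prod_i\frac{(-A_iq)_\infty}{(-A_iq^{\ell_i+1})_\infty}.
$$
Extract coefficients using (2.5). ∎

**Proof of Theorem 2.** Put $x_i=-A_iq^{\ell_i+L/2+1}$. Then
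$$
A_iA_jq^{L_{ij}+2}=x_ix_j,\qquad -A_iq^{L_i+2}=x_iq^{e_i+L/2+1}.
$$
Summing over the primary variables in $D(\mathbf L)$, and using (3.4) with $p=n$, gives
$$
D(\mathbf L)=\Phi[f],\qquad f(v,w)=\prod_i\frac{(x_iq^{e_i+L/2+1}vw)_\infty}{(x_iv,x_iw)_\infty}.
$$

Define another functional by
$$
\Psi(v^aw^b)=\begin{cases}(-1)^bq^{-b(a+1)/2},&b\equiv L,\\(-1)^bq^{-a(b+1)/2},&b\not\equiv L.\end{cases}
$$
The functionals $\Phi$ and $\Psi$ agree on $v^aw^b+v^bw^a$. If $a\equiv b$, both give $(-1)^a(q^{-a(b+1)/2}+q^{-b(a+1)/2})$. If $a\not\equiv b$, both give $0$. Since $f$ is symmetric, $D(\mathbf L)=\Psi[f]$.

With $k=\lfloor(L-r)/2\rfloor$, the definition of $\Psi$ says that
$$
\Psi[h(v)w^r]=(-1)^rq^{-\chi(r\equiv L)r/2}\,h(q^{k-L/2}).
$$
By (2.5), the coefficient of $w^r$ in $f$ is
$$
\sum_{r_1+\dots+r_n=r}\ \prod_i\frac{(q^{e_i+L/2+1}v)_{r_i}}{(q)_{r_i}}\,\frac{x_i^{r_i}}{(x_iv)_\infty}.
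$$
For either parity of $L-r$, we have $r(L/2+1)-\chi(r\equiv L)r/2=T_r+k'r$. Hence
$$
D(\mathbf L)=\sum_{r_1,\dots,r_n\ge0}q^{T_r+k'r}\prod_i{k+e_i+r_i\brack r_i}\frac{(A_iq^{\ell_i})^{r_i}}{(-A_iq^{k+\ell_i+1})_\infty}.
$$
Multiply by $\prod_i(-A_iq)_\infty$ and extract the coefficient of $A^{\mathbf d}$ using (2.5). By Lemma 9, the result is (2.3). ∎

## 6. Four colours

**Proof of Theorem 4.** The $q$-Pfaff–Saalschütz sum [GR, (II.12)], in binomial form, is
$$
{N+\beta\brack\alpha}{N'+\alpha\brack\beta}=\sum_{Q\ge0}q^{(\alpha-Q)(\beta-Q)}{N\brack\alpha-Q}{N'\brack\beta-Q}{N+N'+Q\brack Q}.
$$
It holds for all integers $N,N'$, since both sides are polynomials in $q^N$ and $q^{N'}$.

For $n=4$ the only crossing pair is $13,24$. Apply this formula to each term of (2.1), with
$$
\alpha=m_{13},\quad\beta=m_{24},\quad N=L_{13}-t,\quad N'=L_{24}-t+\chi(p=1).
$$
The exponents combine according to
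$$
T_\alpha+T_\beta-\alpha\beta+(\alpha-Q)(\beta-Q)=T_{\alpha-Q}+T_{\beta-Q}+Q .
$$
Rename $\alpha-Q$ and $\beta-Q$ as $m_{13}$ and $m_{24}$. Then $t$ becomes $\tau+2Q$, $\sigma_p$ becomes $\sigma_p+\chi(p=1)Q$, and the constraints become those of (1.2). So $g_{\mathbf d}(\mathbf L)$ equals (2.4), and Theorem 2 applies. ∎

**Proof of Theorem 5.** We use Euler subtraction, as in [AB, §4] and [AAB2, §4].

*The set (G).* Subtract $1,2,\dots,\tau$ from the non-quaternary parts, taken in increasing order. The gap conditions say exactly that the reduced parts are weakly increasing, when ordered by size and then by colour, with no secondary part repeated. So the reduced sequence is equivalent to ten monochromatic multisets, with distinct elements in each secondary colour.

The upper bounds say that reduced parts of colour $c$ are at most $L_c-t$, where $t=\tau+2Q$. This number is nonnegative, because $t\le\sum d_i\le L\le L_c$.

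The lower bounds say that all reduced parts are nonnegative and that the least one is not a secondary zero. Let $p$ be the least primary colour containing a zero, with $p=5$ if there is none. Then the lower bounds amount to the following.

- Primary colours $i<p$ have only positive parts.
- Colour $p$ contains a zero, and primary colours $i>p$ may contain zeros.
- Colour $ij$ may contain a zero exactly when it is higher than colour $p$, that is, when $p<i$.

For $N\ge0$, multisets of $j$ integers in $[0,N]$ have generating function ${N+j\brack j}$. Sets of $j$ integers in $[1,N]$ have generating function $q^{T_j}{N\brack j}$. So for fixed $m,Q,p$, the non-quaternary parts contribute the two products in (2.4), multiplied by
$$
q^{T_\tau+\sum T_{m_{ij}}+m_1+\dots+m_{p-1}-\sigma_p}.
$$

From the quaternary parts subtract $2\tau+3,\,2\tau+7,\dots,2\tau+4Q-1$. These numbers sum to $T_t-T_\tau$, and the last is $2t-1$. The part $1$ occurs in colour $1$ exactly when $p=1$. What remains is therefore an arbitrary multiset of $Q$ integers in
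$$
[\chi(p>1),\ L_{13}+L_{24}-2t+1].
$$
This supplies the remaining factors of (2.4). So (2.4) is the generating function of (G).

*The set (P).* Suppose $\nu$ has $r_i$ parts of colour $i$. Euler subtraction removes $T_r$ from $\nu$. In colour $i$ it leaves an arbitrary multiset of $r_i$ integers in $[k'+\ell_i,\ L_i-r]$. The endpoints of this interval differ by $k+e_i\ge0$, so these multisets have generating function
$$
q^{(k'+\ell_i)r_i}{k+e_i+r_i\brack r_i}.
$$
The parts of $\mu$ of colour $i$ contribute $q^{T_{d_i-r_i}}{k+\ell_i\brack d_i-r_i}$. So the right side of (2.3) is the generating function of (P), and Theorem 4 completes the proof. ∎

For example, take $\mathbf d=(1,1,1,1)$, $L=4$ and $\ell=e=0$. Both sets have generating function
$$
q^4+4q^5+10q^6+14q^7+13q^8+6q^9+q^{10}.
$$

## 7. Three colours

We first identify $g_{i,j,k}$ with the left side of (1.1). For $n=3$ there are no crossings, and the signed sum in (5.2) telescopes to
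$$
W_m(\lambda^{0,1})-W_m(\lambda^{1,1})+W_m(\lambda^{1,2}).
$$
Only the factors for $a=m_1$ and $bc=m_{23}$ differ from those in $W_m(0)$. By (5.1), they combine to
$$
\begin{aligned}
&q^{-bc}{L_1-t+a-1\brack a-1}{L_{23}-t+1\brack bc}+q^a{L_1-t+a-1\brack a}{L_{23}-t\brack bc}\\
&\qquad={L_1-t+a\brack a}{L_{23}-t\brack bc}+q^{-bc}{L_1-t+a-1\brack a-1}{L_{23}-t\brack bc-1}.
\end{aligned}
$$
Since $T_{bc}-bc=T_{bc-1}$, this gives the left side of (1.1) when $L_{12}=L_2$ and $L_3=L_{13}=L_{23}=M$.

**Proof of Theorem 6.** Write $A,B,C$ for $A_1,A_2,A_3$. Put
$$
X=Cq^{M+2},\qquad Y=ABq^{K+2},\qquad\phi(z)=(-Aq^{L_1+2}z,-Bq^{L_2+2}z)_\infty .
$$
By Lemma 9, the left side of the theorem has generating function
$$
(-Aq,-Bq,-Cq)_\infty\;\Theta\left[\frac{\phi(z)}{(Yz)_\infty}\cdot\frac{(-Xz)_\infty}{(AXz,BXz)_\infty}\right].\tag{7.1}
$$

Multiply the right side by $A^iB^jC^k$, and put $i'=i-s$ and $j'=j-s$. By (2.5), the sum over $k$ produces the factor
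$$
(-Cq)_\infty\sum_{\rho\ge0}\frac{(-Xq^{-1-2s-i'-j'})^\rho}{(q)_\rho}.
$$
Expand ${K-i-j+s\brack s}$ by (2.6), with $s=\alpha+\beta$, and put $h=\beta+\rho$. The generating function of the right side becomes
$$
(-Cq)_\infty\sum_{\alpha,\beta,\rho}\frac{(-1)^hX^{\alpha+h}(AB)^\alpha Y^\beta q^{\binom\beta2-T_s-h(1+2s)}}{(q)_\alpha(q)_\beta(q)_\rho}\;U_{h,s},
$$
where
$$
U_{h,s}=\sum_{i',j'}(Aq^{-h})^{i'}(Bq^{-h})^{j'}g_{i',j'}(L_1-s,L_2-s,K-s).
$$

Checking on monomials gives $\Theta[F(zq^{-N})]=q^{T_N}\Theta[(-z)^NF(z)]$ for $N\ge0$. With Lemma 9 for $n=2$, this yields
$$
U_{h,s}=(-Aq^{1-h},-Bq^{1-h})_\infty\;q^{T_{h+s}}\;\Theta\left[\frac{(-z)^{h+s}\phi(z)}{(Yzq^{-h})_\infty}\right].
$$
Now $T_{h+s}-T_s-h(1+2s)=\binom h2-h\alpha-h\beta$. So for fixed $\alpha$ and $h$, the sum over $\beta+\rho=h$ equals $(Yzq^{-h})_h/(q)_h$, by (2.6). The generating function is therefore
$$
(-Aq,-Bq,-Cq)_\infty\;\Theta\left[\frac{\phi(z)}{(Yz)_\infty}\,V(Xz)\right],
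$$
where
$$
\begin{aligned}
V(Z)&=\sum_{\alpha,h}\frac{Z^{\alpha+h}(-AB)^\alpha q^{\binom h2-h\alpha}(-Aq^{1-h},-Bq^{1-h})_h}{(q)_\alpha(q)_h}\\
&=\frac1{(-ABZ)_\infty}\sum_h\frac{q^{\binom h2}(-Aq^{1-h},-Bq^{1-h})_h\,Z^h}{(q)_h\,(-ABZq^{-h})_h}.
\end{aligned}
$$

The $q$-Gauss sum [GR, (II.8)] is
$$
\sum_h\frac{(a,b)_h\,x^h}{(q,abx)_h}=\frac{(ax,bx)_\infty}{(x,abx)_\infty}.
$$
Replace $q$ by $1/q$, and then set $a=-A$, $b=-B$, $x=-Z/q$. This evaluates the last sum in $V(Z)$ as $(-Z,-ABZ)_\infty/(AZ,BZ)_\infty$. Hence $V(Z)=(-Z)_\infty/(AZ,BZ)_\infty$, which matches (7.1) and proves the formula.

It remains to treat the case $K=L_2$. For $n=2$, the signed sum in (5.2) telescopes to $W_m(0)$. Writing $b=m_{12}$, we get
$$
\begin{aligned}
g_{i,j}(L_1,L_2,L_2)&=\sum_bq^{T_{i+j-b}+T_b}{L_1-j\brack i-b}{L_2-i\brack j-b}{L_2-i-j+b\brack b}\\
&=q^{T_i+T_j}{L_2-i\brack j}\sum_bq^{(i-b)(j-b)}{j\brack b}{L_1-j\brack i-b}\\
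&=q^{T_i+T_j}{L_1\brack i}{L_2-i\brack j},
\end{aligned}
$$
by $q$-Vandermonde. Replace $i,j,L_1,L_2$ by $i-s,j-s,L_1-s,L_2-s$ and substitute into the formula just proved. The result is (1.1). ∎
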